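# The strong version of the Eshelby conjecture for anisotropic media: rigidity of ellipsoids from an inequality for chords

Claude

*Autonomous unpublished manuscript*

## Abstract

Eshelby conjectured that only an ellipsoidal inclusion turns a uniform eigenstrain into a uniform strain. The strong version asks for this conclusion from a single eigenstrain. For three-dimensional anisotropic media it has been proved only for special pairs of an elastic tensor and an eigenstrain, and it fails for certain other special pairs.

We prove it, under an explicit non-degeneracy condition, for open sets of pairs with no material symmetry. Let $\delta$ measure the distance of the pair from an isotropic medium with a dilatational eigenstrain, and let $a_1\ge a_2\ge a_3$ be the radii of inertia of the inclusion. If the strain is uniform and $\delta<c_0\,a_2a_3/a_1^2$, where $c_0$ is an absolute constant, then the inclusion is an ellipsoid. No regularity of the inclusion is assumed.

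Two further theorems have no restriction on the proportions of the inclusion. The strong version holds in transversely isotropic media for an explicit interval of axisymmetric eigenstresses. The weak version holds in every medium whose acoustic tensor $\mathbf L$ has a convex body $\{\det\mathbf L\le1\}$. All three results rest on a sharp inequality between the chords of a set and its inertia tensor.

## 1. Introduction

Eshelby (1957) showed that a uniform eigenstrain in an ellipsoidal region of an infinite elastic medium produces a uniform strain in that region. He later conjectured that no other shape does so (Eshelby, 1961). The weak version of the conjecture assumes uniformity for every eigenstrain, and the strong version assumes it for one.

For the isotropic medium, Kang and Milton (2008) and Liu (2008) proved the weak version. Ammari et al. (2010) proved the strong version when the interior strain has three equal or three distinct principal values; see also Yuan et al. (2022). These proofs show that the Newtonian potential is quadratic in the inclusion, and then use the characterization of ellipsoids due to Dive (1931) and Nikliborc (1932).

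For anisotropic media, Xu et al. (2009) treated two dimensions. In three dimensions, Yuan et al. (2021) proved the weak version for four symmetry classes, with the elastic tensor ranging over the whole class. They select tensors or eigenstrains for which a stretched Newtonian potential reappears. They also gave counter-examples to the strong version under special relations among the elastic constants, such as $C_{12}+C_{44}=0$.

This leaves open the question that arises for a precipitate or a quantum dot, where the crystal and the misfit are both given. A small anisotropic perturbation already removes the tools of the isotropic theory. The displacement is no longer a gradient, no Newtonian potential can be extracted, and there is no maximum principle.

In this work the medium is fixed. Our main result, Theorem 6.1, proves the strong version for all pairs near an isotropic medium with a dilatational eigenstrain, unless the inclusion is very flat or very slender. By Corollary 6.2, this exception cannot occur if the uniform strain is definite and not too close to singular. Theorem 5.1 proves the strong version, for all shapes, for an interval of eigenstresses in transversely isotropic media. Theorem 4.1 proves the weak version under a convexity condition on the medium.

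The proofs integrate along the chords of the inclusion. Chord formulas for potentials are classical; Chodosh and Ruohoniemi (2024) give a recent use. The one-dimensional inequality in Lemma 3.1 comes from the bound of Gini's mean difference by the standard deviation (Plackett, 1947). The closest perturbative result that we know is that of Mateu et al. (2022), who show that ellipsoids minimize perturbed Coulomb energies. Our problem has no scalar energy, and the inclusion is not assumed to minimize anything.

We do not settle the conjecture completely. Section 7 lists the cases that remain.

## 2. Formulation of the weak and strong versions

### 2.1 The inclusion problem

An *inclusion* is a bounded measurable set $\Omega\subset\mathbb R^3$ of positive volume. Sets that differ by a null set are identified. Let $\mathbf C$ be a positive definite elastic tensor and $\boldsymbol\sigma=\mathbf C:\boldsymbol\varepsilon^*$ a uniform eigenstress. The displacement solves
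$$\nabla\cdot(\mathbf C:\nabla u-\chi_\Omega\boldsymbol\sigma)=0,\qquad u\to0\ \text{at infinity}.$$
With the acoustic tensor $L_{ik}(\xi)=C_{ijkl}\xi_j\xi_l$ and $\hat g(\xi)=\int e^{-\mathrm i\xi\cdot x}g\,dx$, this gives
$$\hat u=-\mathrm i\,\eta\,\hat\chi_\Omega,\qquad \eta(\xi)=\mathbf L(\xi)^{-1}\boldsymbol\sigma\xi. \tag{2.1}$$

More generally, a *multiplier* is any smooth, odd, real vector function $\eta$ on $\mathbb R^3\setminus\{0\}$ that is homogeneous of degree $-1$. Its *field* $u$ is defined by the first formula in (2.1). It is standard that $u=k*\chi_\Omega\in W^{1,2}_{\rm loc}$, where the *kernel* $k$ is smooth away from $0$, odd, and homogeneous of degree $-2$. Moreover,
$$\|k\|_{C^2(S^2)}\le c\,\|\eta\|_{C^N(S^2)} \tag{2.2}$$
for an integer $N$, which we fix. Throughout, $c$ denotes absolute constants. The operator $\chi_\Omega\mapsto\nabla\cdot u$ has symbol $\xi\cdot\eta$. For a positive definite matrix $A$, the Newtonian example is
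$$\eta=\frac{A\xi}{\xi\cdot A\xi},\qquad k(z)=\frac{z}{4\pi\sqrt{\det A}\,(z\cdot A^{-1}z)^{3/2}}. \tag{2.3}$$

We say that $\Omega$ has the *uniformity property* for $(\mathbf C,\boldsymbol\sigma)$ if
$$u(x)=Fx+b\quad\text{almost everywhere in }\Omega \tag{2.4}$$
for a constant matrix $F$ and a constant vector $b$. Then $\nabla u=F$ almost everywhere in $\Omega$. For a connected open set, (2.4) is equivalent to uniformity of the strain. For a disconnected set it is stronger, and it excludes the multi-component examples of Liu (2008).

The two versions of the conjecture read as follows.

1. *Weak version for $\mathbf C$:* an inclusion with the uniformity property for every $\boldsymbol\sigma$ is an ellipsoid.
2. *Strong version for $(\mathbf C,\boldsymbol\sigma)$:* an inclusion with the uniformity property for this pair is an ellipsoid.

### 2.2 Normalized inclusions

Let $\bar x$ be the centroid of $\Omega$, and let
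$$M=\frac1{|\Omega|}\int_\Omega(x-\bar x)\otimes(x-\bar x)\,dx$$
have eigenvalues $a_1^2\ge a_2^2\ge a_3^2>0$. We call the $a_i$ the *radii of inertia*.

Substitute $x=\bar x+Gx'$, where $G$ is a positive multiple of $M^{1/2}$, and replace $u$ by $G^{-1}u(\bar x+Gx')$. This preserves (2.4) and the divergence of the field. The new kernel is
$$z\mapsto(\det G)\,G^{-1}k(Gz). \tag{2.5}$$

Let $B$ be the unit ball. For a suitable multiple, the new inclusion is *normalized*:
$$|\Omega|=|B|,\qquad\int_\Omega x\,dx=0,\qquad\int_\Omega x\otimes x\,dx=mI.$$
The ball has $m=m_0:=4\pi/15$. For a normalized inclusion, set $f=\chi_\Omega-\chi_B$. Since $\int f=0$ and $f$ has the sign of $|x|^2-1$,
$$\epsilon:=3(m-m_0)=\int\big||x|^2-1\big|\,|f|\,dx. \tag{2.6}$$
Thus the original inclusion is an ellipsoid if and only if $\epsilon=0$.

## 3. An inequality for chords

For a unit vector $e$, define
$$\mathcal A(e)=\int_\Omega\int_{\mathbb R}|s|\,\chi_\Omega(x+se)\,ds\,dx .$$

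**Lemma 3.1.** *For every inclusion and every unit vector $e$,*
$$\mathcal A(e)\le\frac{4|\Omega|}{e\cdot M^{-1}e}.$$

*Proof.* Let $I\subset\mathbb R$ be a bounded measurable set of length $\ell$, and put $g(s)=\frac12\int_I\operatorname{sgn}(s-s')\,ds'$. Then $g'=\chi_I$ and $g$ increases from $-\ell/2$ to $\ell/2$. Hence $\int_Ig^2=\ell^3/12$. Also $\ell^3/12\le\int_Is^2$, because the centered interval minimizes this integral among sets of length $\ell$. By the Cauchy–Schwarz inequality,
$$\int_I\int_I|s-s'|\,ds\,ds'=4\int_Is\,g(s)\,ds\le4\int_Is^2\,ds .$$

Apply this on each line parallel to $e$, using the arc-length parameter
$$s(x)=\frac{e\cdot M^{-1}(x-\bar x)}{e\cdot M^{-1}e}.$$
Integration over the lines gives $\mathcal A(e)\le4\int_\Omega s^2\,dx=4|\Omega|/(e\cdot M^{-1}e)$. ∎

For a normalized inclusion, Lemma 3.1 says that the *chord deficit*
$$D(e):=1-\frac{\mathcal A(e)}{4m}$$
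is nonnegative. Its integral controls the distance from the ball.

**Lemma 3.2.** *For a normalized inclusion, $\displaystyle\int_{S^2}D(e)\,de\ge\frac{4\pi\epsilon}{3m}$.*

*Proof.* By polar coordinates and Riesz's rearrangement inequality (Lieb and Loss, 2001, Theorem 3.7),
$$\int_{S^2}\mathcal A\,de=2\int_\Omega\int_\Omega\frac{dx\,dy}{|x-y|}\le2\int_B\int_B\frac{dx\,dy}{|x-y|}=\frac{64\pi^2}{15}=16\pi m_0 .$$
Therefore $\int D\ge4\pi(1-m_0/m)=4\pi\epsilon/(3m)$. ∎

The next lemma relates the chords to the field. Given a kernel $k$, put $F_0=\int_{S^2}k(e)\otimes e\,de$.

**Lemma 3.3.** *We have $k*\chi_B=F_0x$ in $B$. If $u=k*\chi_\Omega$ satisfies (2.4), then*
$$|\Omega|\,FM=\frac14\int_{S^2}k(e)\otimes e\;\mathcal A(e)\,de. \tag{3.1}$$
*In particular, if $\Omega$ is normalized,*
$$\operatorname{tr}(F_0-F)=\int_{S^2}\big(e\cdot k(e)\big)\,D(e)\,de. \tag{3.2}$$

*Proof.* For $x\in B$, polar coordinates centered at $x$ give
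$$k*\chi_B(x)=\int_{S^2}k(e)\Big(e\cdot x+\sqrt{1-|x|^2+(e\cdot x)^2}\Big)de .$$
The square root is even in $e$ and $k$ is odd, so this equals $F_0x$.

By (2.4), $|\Omega|FM=\int_\Omega u\otimes(x-\bar x)\,dx$. Since $k$ is odd, this integral equals
$$\frac12\int_\Omega\int_\Omega k(x-y)\otimes(x-y)\,dx\,dy .$$
The integrand is even and homogeneous of degree $-1$ in $x-y$, so polar coordinates give (3.1). For a normalized inclusion, $|\Omega|M=mI$ and $\mathcal A=4m(1-D)$, which gives (3.2). ∎

**Proposition 3.4.** *Suppose that a multiplier satisfies $\xi\cdot\eta=1$ and has kernel $k(z)=zJ(z)$, where $J$ is nonnegative and real-analytic away from $0$. If its field satisfies (2.4), then $\Omega$ is an ellipsoid.*

*Proof.* The hypotheses are preserved by (2.5), so we may normalize $\Omega$. Since $\nabla\cdot u=\chi_\Omega$, we have $\operatorname{tr}F=1$. The same argument for the ball gives $\int_{S^2}J=\operatorname{tr}F_0=1$. By analyticity, $J>0$ almost everywhere.

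Now (3.2) reads $\int JD=0$. Hence $D=0$ almost everywhere, and Lemma 3.2 gives $\epsilon=0$. ∎

For the kernel (2.3), this recovers the theorem of Dive and Nikliborc without the maximum principle.

## 4. Proof of the weak version for media with a convex acoustic determinant

Let $\mathcal K=\{\xi:\det\mathbf L(\xi)\le1\}$, and let $\Sigma_e(t)$ be the area of the section $\mathcal K\cap\{\xi\cdot e=t\}$.

**Theorem 4.1.** *The weak version holds for $\mathbf C$ if $\Sigma_e''(0)\le0$ for every unit vector $e$. In particular, it holds whenever $\mathcal K$ is convex.*

For an isotropic tensor, $\mathcal K$ is a ball. The theorem therefore covers every tensor in an open neighborhood of the isotropic ones, whatever its symmetry.

### Proof of Theorem 4.1

**(1) A radial kernel.** Let $u^{(ij)}$ be the displacement due to the eigenstrain $\frac12(e_i\otimes e_j+e_j\otimes e_i)$, where $e_1,e_2,e_3$ is the standard basis. The field with components $v_j=\frac13\sum_iu_i^{(ij)}$ is affine in $\Omega$. By (2.1) and Jacobi's formula, its multiplier is
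$$\eta_j=\tfrac13L^{-1}_{ik}C_{ijkl}\xi_l=\partial_j\varphi,\qquad\varphi:=\tfrac16\log\det\mathbf L .$$
Euler's identity gives $\xi\cdot\eta=1$. Since $\eta$ is a gradient, $z_ik_j-z_jk_i$ has zero Fourier transform. Thus $k=zJ(z)$.

**(2) The sign of $J$.** The Fourier transform of $z\cdot k=|z|^2J$ is $\Delta\varphi$, which is even and homogeneous of degree $-2$. The great-circle inversion formula for such functions (Mura, 1987) gives
$$J(e)=\frac1{8\pi^2}\oint_{\omega\perp e}\Delta\varphi(\omega)\,d\omega=\frac1{8\pi^2}\oint_{\omega\perp e}\partial_e^2\varphi(\omega)\,d\omega .$$
The second equality holds because, in polar coordinates on $e^\perp$, $\varphi=\log r+\varphi_0(\vartheta)$. The in-plane Laplacian on the unit circle is therefore $\varphi_0''$, whose integral is zero. The formula also shows that $J$ is real-analytic.

For small $t$, the boundary of the section consists of the points $r\omega+te$ with $\log r+\varphi(\omega+te/r)=0$. With $r_0=\exp(-\varphi(\omega))$, expansion in $t$ gives
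$$r^2=r_0^2-2r_0\,\partial_e\varphi(\omega)\,t-\partial_e^2\varphi(\omega)\,t^2+O(t^3).$$
Since $\Sigma_e(t)=\frac12\oint r^2\,d\omega$, we obtain $J(e)=-\Sigma_e''(0)/(8\pi^2)\ge0$. Proposition 3.4 shows that $\Omega$ is an ellipsoid.

If $\mathcal K$ is convex, Brunn's theorem shows that the even function $\Sigma_e$ is largest at $0$. Hence $\Sigma_e''(0)\le0$. ∎

The positivity in step (2) is the fact, due to Kalton et al. (2007), that every three-dimensional normed space embeds in $L_0$.

## 5. Proof of the strong version for transversely isotropic media

Let $x_3$ be the axis of symmetry, use the Voigt notation, and put $d=C_{13}+C_{44}$. Define $b_1,b_2$ by
$$b_1+b_2=\frac{C_{11}C_{33}+C_{44}^2-d^2}{C_{11}C_{44}},\qquad b_1b_2=\frac{C_{33}}{C_{11}} .$$
By ellipticity, they are either positive or non-real conjugates.

**Theorem 5.1.** *Suppose that $b_1\ne b_2$. Let $\boldsymbol\sigma=\operatorname{diag}(\sigma_1,\sigma_1,\sigma_3)$ with $\sigma_1\neq0$ and*
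$$\frac{d^2-C_{44}^2}{C_{11}}\le d\,\frac{\sigma_3}{\sigma_1}\le C_{33}+C_{44}\sqrt{\frac{C_{33}}{C_{11}}}. \tag{5.1}$$
*Then every connected open inclusion with the uniformity property for $(\mathbf C,\boldsymbol\sigma)$ is an ellipsoid.*

For $d\ne0$, Yuan et al. (2021) obtained this conclusion for two isolated values of $\sigma_3/\sigma_1$. As an illustration of (5.1), take $(C_{11},C_{12},C_{13},C_{33},C_{44})=(74,45,39,84,13)$ GPa, which is close to wurtzite CdSe. Then (5.1) holds for $0.66\le\sigma_3/\sigma_1\le1.88$, and a dilatational eigenstrain has $\sigma_3/\sigma_1\approx1.03$.

### Proof of Theorem 5.1

**(1) A radial kernel.** Write $\xi=(\xi',\xi_3)$. The multiplier (2.1) has the form $(U\xi',W\xi_3)$, where
$$(C_{11}|\xi'|^2+C_{44}\xi_3^2)U+d\,\xi_3^2W=\sigma_1,\qquad d\,|\xi'|^2U+(C_{44}|\xi'|^2+C_{33}\xi_3^2)W=\sigma_3 .$$
Put $q_i=|\xi'|^2+b_i\xi_3^2$ and $\tau=(C_{33}-d\sigma_3/\sigma_1)/C_{44}$. Solving the system gives
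$$\frac{C_{11}U}{\sigma_1}=\frac{|\xi'|^2+\tau\xi_3^2}{q_1q_2}=\frac{\alpha_1}{q_1}+\frac{\alpha_2}{q_2},\qquad\alpha_1+\alpha_2=1,\quad\alpha_1b_2+\alpha_2b_1=\tau .$$
Condition (5.1) is equivalent to
$$-\sqrt{b_1b_2}\le\tau\le b_1+b_2. \tag{5.2}$$

Define $p$ by $\hat p=-U\hat\chi_\Omega$. Then $u_1=\partial_1p$ and $u_2=\partial_2p$, and the first equation of the system says that
$$v:=\sigma_1^{-1}\big(C_{11}\partial_1p,\ C_{11}\partial_2p,\ C_{44}\partial_3p+d\,u_3\big)\quad\text{satisfies}\quad\nabla\cdot v=\chi_\Omega .$$
Since $u$ is affine in $\Omega$, all second derivatives of $p$ other than $\partial_3^2p$ are constant there. The last equation shows that $\partial_3^2p$ is constant too. As $\Omega$ is connected, $v$ is affine in $\Omega$.

The first two components of the multiplier of $v$ are known, and $\xi\cdot\eta=1$ determines the third. The multiplier is therefore $\sum_i\alpha_iA_i\xi/(\xi\cdot A_i\xi)$ with $A_i=\operatorname{diag}(1,1,b_i)$. By (2.3), continued analytically in $b_i$ with principal branches, its kernel is $zJ(z)$ with
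$$4\pi J(z)=\sum_{i=1}^2\alpha_i\,b_i^{-1/2}\big(|z'|^2+z_3^2/b_i\big)^{-3/2}. \tag{5.3}$$

**(2) The sign of $J$.** At the pole and on the equator of $S^2$, the values of $4\pi J$ are, respectively,
$$b_1+b_2-\tau\qquad\text{and}\qquad\frac{\tau+\sqrt{b_1b_2}}{\sqrt{b_1b_2}\,(\sqrt{b_1}+\sqrt{b_2})} .$$
Both are nonnegative by (5.2).

If the $b_i$ are positive, the ratio of the two functions multiplying $\alpha_1$ and $\alpha_2$ in (5.3) is monotone from the equator to the pole. Hence $J\ge0$.

Otherwise, let $b_1=\bar b_2$ have argument $\beta\in(0,\pi)$. Then $4\pi J$ is twice the real part of the first term in (5.3). From the equator to the pole, the argument of that term moves monotonically through an interval of length $3\beta/2$. By (5.2), $2\cos\beta\ge-1$, so this length is at most $\pi$.

The cosine is nonnegative at both ends of the interval. It can therefore be negative inside only if it is negative throughout the interior. This is impossible, because $\int_{S^2}J=1$ by Lemma 3.3. So $J\ge0$ in this case too, and Proposition 3.4 completes the proof. ∎

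## 6. Proof of the strong version for media without symmetry

For a general pair $(\mathbf C,\boldsymbol\sigma)$, we no longer have a radial kernel or the identity $\operatorname{tr}F=1$. Given any constant matrix $S$, define
$$\delta=\Big\|S\,\mathbf L(\xi)^{-1}\boldsymbol\sigma\xi-\frac{\xi}{|\xi|^2}\Big\|_{C^N(S^2)}. \tag{6.1}$$
For an isotropic medium with Lamé constants $\lambda,\mu$ and $\boldsymbol\sigma=(\lambda+2\mu)I$, the choice $S=I$ gives $\delta=0$. The multiplier depends smoothly on the pair. Hence, near this point, $\delta$ is at most proportional to the size of an arbitrary perturbation of the 21 elastic constants and the 6 eigenstress components.

**Theorem 6.1.** *There is an absolute constant $c_0>0$ with the following property. Let $\Omega$ be an inclusion with the uniformity property for one pair $(\mathbf C,\boldsymbol\sigma)$, and let $a_1\ge a_2\ge a_3$ be its radii of inertia. If*
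$$\delta<c_0\,\frac{a_2a_3}{a_1^2}, \tag{6.2}$$
*then $\Omega$ is an ellipsoid.*

The geometric hypothesis can be replaced by one on the uniform field alone.

**Corollary 6.2.** *There is an absolute constant $c_1$ with the following property. Suppose that $\delta\le1$ and that $\Omega$ satisfies (2.4) with $|SFe|>c_1\sqrt\delta$ for every unit vector $e$. Then $\Omega$ is an ellipsoid. For $S=I$, the hypothesis on $F$ holds if all principal values of the uniform strain $\frac12(F+F^T)$ exceed $c_1\sqrt\delta$.*

### Proof of Theorem 6.1

Put $\theta=a_2a_3/a_1^2$, so that $\theta\le a_3/a_1\le1$. Replace $u$ by $Su$. Its multiplier is then $\xi/|\xi|^2+\rho$ with $\|\rho\|_{C^N(S^2)}=\delta$. Its divergence is $\chi_\Omega+T\chi_\Omega$, where $T$ has the real, even symbol $\xi\cdot\rho$, which is bounded by $\delta$.

Now normalize $\Omega$, keeping the letters $u,k,F,T$ for the transformed objects. The symbol $\zeta$ of $T$ is still real, even, homogeneous of degree $0$, and bounded by $\delta$. By (2.4) and Lemma 3.3,
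$$\operatorname{tr}F=1+T\chi_\Omega\ \text{ a.e. in }\Omega,\qquad\operatorname{tr}F_0=1+T\chi_B\ \text{ a.e. in }B. \tag{6.3}$$
We shall bound $\operatorname{tr}(F_0-F)$ below by a multiple of $\theta\epsilon$ and above by a multiple of $\delta\epsilon$.

**(1) The lower bound.** In the original coordinates, (2.2) shows that the kernel differs from $z/(4\pi|z|^3)$ by at most $c\delta|z|^{-2}$. By (2.5), the normalized kernel satisfies
$$e\cdot k(e)\ge\frac{\det G}{4\pi|Ge|^3}\Big(1-c\,\delta\,\frac{a_1}{a_3}\Big)\ge\frac\theta{8\pi}$$
when $c_0$ is small. Here we used $\det G/|Ge|^3\ge\theta$ and $\delta a_1/a_3\le\delta/\theta<c_0$. Then (3.2) and Lemmas 3.1 and 3.2 give
$$\operatorname{tr}(F_0-F)\ge\frac{\theta\epsilon}{6m}. \tag{6.4}$$

Average the two identities in (6.3) over $\Omega$ and $B$. Since $\|T\|_{L^2\to L^2}\le\delta$, both traces lie within $\delta$ of $1$. Thus (6.4) and (6.2) give $\epsilon\le12c_0m=12c_0(m_0+\epsilon/3)$. For small $c_0$, it follows that $\epsilon\le m_0$ and $m\le\frac43m_0$.

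Let $\phi=(1-|x|^2)_+$. We have $\int_B\phi=2m_0$, and $\int_{B\setminus\Omega}\phi\le\epsilon$ by (2.6). Hence $\int_\Omega\phi\ge m_0$, and
$$\operatorname{tr}(F_0-F)\int_\Omega\phi\,dx\ge\frac{\theta\epsilon}8. \tag{6.5}$$

**(2) An identity for the trace.** By (6.3), $\operatorname{tr}(F-F_0)=Tf$ almost everywhere in $\Omega\cap B$. Multiply by $\phi\chi_\Omega=\phi+\phi f$ and integrate. Since $T$ is symmetric,
$$\operatorname{tr}(F-F_0)\int_\Omega\phi\,dx=\int f\,T\phi\,dx+\int\phi f\,Tf\,dx. \tag{6.6}$$

The first term on the right is linear in $f$. The bound $\|f\|_{L^1}\le c\sqrt\epsilon$ would be too weak to handle it. The weight $\phi$ is chosen so that $T\phi$ is a quadratic polynomial in $B$, and the normalization fixes the quadratic moments of $f$.

**(3) The linear term.** The integral of $\phi$ over the plane $\omega\cdot x=t$ is $h(t)=\frac\pi2(1-t^2)_+^2$. Fourier inversion in polar coordinates gives
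$$T\phi(x)=-\frac1{8\pi^2}\int_{S^2}\zeta(\omega)\,h''(\omega\cdot x)\,d\omega=\frac1{4\pi}\int_{|\omega\cdot x|<1}\zeta(\omega)\big(1-3(\omega\cdot x)^2\big)\,d\omega .$$
Let $Q(x)$ be the last integral taken over all of $S^2$. It is a quadratic polynomial, and it equals $T\phi$ in $B$. For $r=|x|>1$,
$$|T\phi(x)-Q(x)|\le\delta\int_{1/r}^1(3r^2t^2-1)\,dt=\delta\,(r^2-1).$$
By (2.6), $\big|\int f\,(T\phi-Q)\big|\le\delta\epsilon$.

The normalization gives $\int f\,\big(1-3(\omega\cdot x)^2\big)dx=-\epsilon$ for every unit vector $\omega$. Hence $\big|\int fQ\big|\le\delta\epsilon$, and
$$\Big|\int f\,T\phi\,dx\Big|\le2\delta\epsilon. \tag{6.7}$$

**(4) The quadratic term.** Put $w=\big||x|^2-1\big|$. We use two known results.

* *Ricci and Stein (1987).* If $w$ is the modulus of a nonzero polynomial of degree at most two on $\mathbb R^3$, then on every ball
$$\big(\operatorname{avg}w\big)\big(\operatorname{avg}w^{-1/3}\big)^3\le c .$$
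That is, $w$ is a Muckenhoupt $A_4$ weight with an absolute constant.
* *Coifman and Fefferman (1974); see also Stein (1993, Chapter V).* A convolution operator with bounded symbol, whose kernel $K$ has $|z|^3|K|+|z|^4|\nabla K|$ bounded, is bounded on $L^4(w\,dx)$ for every $A_4$ weight $w$. Its norm is controlled by these bounds and the $A_4$ constant.

Apply them in the original coordinates. There, the symbol and kernel bounds of $T$ are at most $c\delta$ by (2.2), and $w$ is still the modulus of a quadratic polynomial. We obtain
$$\int|Tf|^4\,w\,dx\le(c\delta)^4\int|f|^4\,w\,dx .$$
This inequality is unchanged by the affine substitution, so it also holds in the normalized coordinates, with a constant independent of the $a_i$.

Since $|f|$ takes only the values $0$ and $1$, (2.6) gives $\int|f|^sw=\epsilon$ for every $s>0$. Since $\phi\le w$, Hölder's inequality gives
$$\Big|\int\phi f\,Tf\,dx\Big|\le\Big(\int|f|^{4/3}w\Big)^{3/4}\Big(\int|Tf|^4w\Big)^{1/4}\le c\,\delta\epsilon. \tag{6.8}$$

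**(5) Conclusion.** Combining (6.5)–(6.8), we find
$$\frac{\theta\epsilon}{8}\le(2+c)\,\delta\epsilon\le(2+c)\,c_0\,\theta\epsilon .$$
If $c_0<1/(16+8c)$, this forces $\epsilon=0$. Therefore $\Omega$ is an ellipsoid. ∎

### Proof of Corollary 6.2

Work in the original coordinates, with axes $e_1,e_2,e_3$ along the eigenvectors of $M$. Since $\delta\le1$, the kernel of $Su$ is bounded by $c$ on $S^2$. For $t=e\cdot e_3$, we have $e\cdot M^{-1}e\ge\frac12(a_1^{-2}+t^2a_3^{-2})$. Then (3.1) and Lemma 3.1 give
$$a_1^2\,|SFe_1|\le c\int_{S^2}\frac{de}{e\cdot M^{-1}e}\le c\int_{\mathbb R}\frac{dt}{a_1^{-2}+t^2a_3^{-2}}=c\,\pi a_1a_3 .$$
Hence $|SFe_1|\le c\,a_3/a_1\le c\sqrt\theta$. If $\Omega$ is not an ellipsoid, Theorem 6.1 gives $\theta\le\delta/c_0$, so $|SFe_1|\le c_1\sqrt\delta$. This contradicts the hypothesis. The last assertion follows from $|Fe|\ge e\cdot Fe$. ∎

**Remark 6.3.** The proof uses only the multiplier, so a linear change of coordinates may be made first. Suppose that a pair has multiplier $RA\xi/(\xi\cdot A\xi)$, with $R$ invertible and $A$ positive definite. After the substitution $x=A^{1/2}x'$, it has $\delta=0$ for a suitable $S$. For each $\Lambda$, the strong version among inclusions with $a_1/a_3\le\Lambda$ therefore holds in a full neighborhood of that pair.

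This applies to the transversely isotropic pairs of Yuan et al. (2021) with $d\neq0$ and positive $b_i$, namely those with $\tau=b_1$ or $\tau=b_2$. Thus Theorem 6.1 also reaches triclinic media that are far from isotropic.

## 7. Conclusions and discussion

Firstly, the strong version survives arbitrary small anisotropic perturbations of the isotropic dilatational problem, for all measurable inclusions that satisfy (6.2). This includes weakly anisotropic cubic crystals with a dilatational misfit. Some restriction on the pair is necessary, because of the counter-examples of Yuan et al. (2021).

Secondly, for transversely isotropic media with $b_1\ne b_2$, the strong version holds for connected inclusions of all proportions on the interval (5.1). Thirdly, the weak version holds for every fixed medium with a convex acoustic determinant.

Three problems remain open here.

1. Theorem 6.1 does not exclude counter-examples with $a_2a_3/a_1^2\le\delta/c_0$, and we have not computed $c_0$. The lower bound (6.5) degenerates for plates and needles, so removing (6.2) requires a finer estimate in those limits.
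2. Outside the interval (5.1), the function $J$ changes sign, and the chord inequality alone does not decide the strong version.
3. The same obstruction arises for the weak version when some central section of $\{\det\mathbf L\le1\}$ has $\Sigma_e''(0)>0$.

## References

Ammari, H., Capdeboscq, Y., Kang, H., Lee, H., Milton, G.W., Zribi, H., 2010. Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor. *J. Math. Pures Appl.* 94, 93–106.

Chodosh, O., Ruohoniemi, I., 2024. On minimizers in the liquid drop model. arXiv:2401.04822.

Coifman, R.R., Fefferman, C., 1974. Weighted norm inequalities for maximal functions and singular integrals. *Studia Math.* 51, 241–250.

Dive, P., 1931. Attraction des ellipsoïdes homogènes et réciproques d'un théorème de Newton. *Bull. Soc. Math. France* 59, 128–140.

Eshelby, J.D., 1957. The determination of the elastic field of an ellipsoidal inclusion, and related problems. *Proc. R. Soc. Lond. A* 241, 376–396.

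Eshelby, J.D., 1961. Elastic inclusions and inhomogeneities. In: *Progress in Solid Mechanics II*. North-Holland, Amsterdam, pp. 89–140.

Kalton, N.J., Koldobsky, A., Yaskin, V., Yaskina, M., 2007. The geometry of $L_0$. *Canad. J. Math.* 59, 1029–1049.

Kang, H., Milton, G.W., 2008. Solutions to the Pólya–Szegő conjecture and the weak Eshelby conjecture. *Arch. Ration. Mech. Anal.* 188, 93–116.

Lieb, E.H., Loss, M., 2001. *Analysis*, 2nd ed. American Mathematical Society, Providence.

Liu, L.P., 2008. Solutions to the Eshelby conjectures. *Proc. R. Soc. A* 464, 573–594.

Mateu, J., Mora, M.G., Rondi, L., Scardia, L., Verdera, J., 2022. Stability of ellipsoids as the energy minimisers of perturbed Coulomb energies. arXiv:2112.14136.

Mura, T., 1987. *Micromechanics of Defects in Solids*, 2nd ed. Martinus Nijhoff, Dordrecht.

Nikliborc, W., 1932. Eine Bemerkung über die Volumpotentiale. *Math. Z.* 35, 625–631.

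Plackett, R.L., 1947. Limits of the ratio of mean range to standard deviation. *Biometrika* 34, 120–122.

Ricci, F., Stein, E.M., 1987. Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals. *J. Funct. Anal.* 73, 179–194.

Stein, E.M., 1993. *Harmonic Analysis*. Princeton University Press, Princeton.

Xu, B.X., Zhao, Y.T., Gross, D., Wang, M.Z., 2009. Proof of the strong Eshelby conjecture for plane and anti-plane anisotropic inclusion problems. *J. Elasticity* 97, 173–188.

Yuan, T.Y., Huang, K.F., Wang, J.X., 2021. Solutions to the generalized Eshelby conjecture for anisotropic media: Proofs of the weak version and counter-examples to the high-order and the strong versions. arXiv:2105.08295.

Yuan, T.Y., Huang, K.F., Wang, J.X., 2022. A constrained proof of the strong version of the Eshelby conjecture for the three-dimensional isotropic medium. arXiv:2203.00365.
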